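\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Final states of transient Hamiltonian chaos\\ in a standing-wave cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-level atoms in exact resonance with a standing-wave cavity mode and an injected amplitude-modulated field are studied analytically. It is proved that the Bloch angle has a point of no return, for any periodic modulation with zero mean and a wide class of initial atomic states. Beyond this point the cavity field tends to a periodic function whose mean is separated from zero by a gap. For ground-state atoms under harmonic modulation this happens, at every frequency, for all amplitudes outside a bounded interval, and the final field obeys an asymptotic square-root threshold law. For every sufficiently slow modulation, the amplitudes leading to the two signs of the final field have a common boundary of positive Hausdorff dimension. This boundary contains amplitudes for which chaos never ends.
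\end{abstract}

\section{Introduction}

The Tavis--Cummings model [1] is the standard description of many two-level atoms coupled to one cavity mode. Its semiclassical dynamics can become chaotic if the rotating-wave approximation is abandoned [2], or if that approximation is kept and an external field is injected [3]. For a ring cavity with a modulated injected field, the problem reduces to a driven pendulum.

Alekseev and Berman [4] replaced the ring by a Fabry--Perot cavity. For exact resonance and special initial states they obtained the driven Bessel pendulum, $\ddot\vartheta+2J_1(\vartheta)=G\sin\Omega t$. They integrated it numerically from the ground state and concluded that chaos is transient for most $G$ and $\Omega$. They also observed that minute changes of $G$ can reverse the final field. The regularity of the final motion was inferred from the decay of the potential.

We know of no proof of these conclusions. Fractals have since been found numerically in the motion of an atom through a standing wave [5]. Rigorous asymptotics exist for damped Maxwell--Bloch equations with one weakly coupled molecule [6]. For the ordinary driven pendulum there are computer-assisted proofs of chaos [7]. Shooting and related topological methods give symbolic dynamics for many forced oscillators [8--11]. These methods construct chaotic orbits by choosing initial data, whereas in [4] the initial state is fixed.

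Decay of the potential does not by itself settle the question. The force falls off as $|\vartheta|^{-1/2}$, so it is not absolutely integrable along an outgoing trajectory. It resonates with the drive whenever the mean velocity is a multiple of $\Omega$. There are also infinitely many wells in which a slow trajectory might be stopped.

In this paper we prove that every unbounded trajectory nevertheless becomes regular. This holds for all amplitudes and frequencies, for modulations with many harmonics, as was expected in [4], and for initial states outside the ansatz used there. We also obtain a point of no return, a gap in the possible final fields, the exact low-frequency threshold, a formula for the final field above it, and a lower bound on the dimension of the set where its sign switches.

Section 2 reduces the Maxwell--Bloch system to a single equation. Section 3 states and proves the three theorems. Section 4 compares the two cavity geometries and lists what remains open.

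\section{Model}

We take the envelope equations of [4] at exact resonance, on the invariant set where one quadrature of the field and one of the polarization vanish. Time is measured in units of the inverse cooperative frequency $\omega_c^{-1}$, so our $t,G,\Omega$ are the $\tau,\overline G,\overline\Omega$ of [4]. The polarization $v(z,t)$, the population difference $w(z,t)$ and the cavity field $p(t)$ obey
\begin{equation}
\dot v=pgw,\qquad \dot w=-pgv,\qquad \dot p=\frac2L\int_{-L}^0 vg\,dz+GF(t). \tag{1}
\end{equation}
Here $g(z)=\sin(\pi n_0z/L)$ is the mode function. The modulation $F$ is continuous, with period $T=2\pi/\Omega$ and zero mean.

Let $\vartheta(t)=\int_0^tp\,dt'$. For any initial distributions $v_0,w_0$, the first two equations give $w+iv=(w_0+iv_0)e^{i\vartheta g}$. Hence
\begin{equation}
\ddot\vartheta+V'(\vartheta)=GF(t),\qquad
V(\vartheta)=\frac2L\re\int_{-L}^0(w_0+iv_0)e^{i\vartheta g(z)}dz, \tag{2}
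\end{equation}
with $\vartheta(0)=0$. Let $A$ be the arithmetic mean of $w_0+igv_0$ over the $n_0$ antinodes. We call the atomic state \emph{admissible} if $v_0,w_0$ are smooth, $v_0$ vanishes at the mirrors, and $A\ne0$. The method of stationary phase then gives, for every $r\ge0$,
\begin{equation}
V^{(r)}(\vartheta)=\sqrt{\frac{8}{\pi\vartheta}}\,\re\big[i^rAe^{i(\vartheta-\pi/4)}\big]+O(\vartheta^{-3/2}),\qquad\vartheta\to+\infty. \tag{3}
\end{equation}
The endpoint terms of order $1/\vartheta$ drop out because $v_0=g=0$ at the mirrors. The side $\vartheta\to-\infty$ is covered by the substitution $(\vartheta,v_0,F)\to(-\vartheta,-v_0,-F)$.

The \emph{ground-state problem} of [4] is the case $w_0=-1$, $v_0=0$, $p(0)=0$, $F=\sin\Omega t$, $G>0$. Then $V=-2J_0$, and
\begin{equation}
\ddot\vartheta+f(\vartheta)=h(t),\qquad f=2J_1,\quad h=G\sin\psi,\quad\psi=\Omega t, \tag{4}
\end{equation}
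with $\vartheta(0)=\dot\vartheta(0)=0$. At each zero of $\vartheta$, all atoms are back in the ground state.

We use the following standard properties of Bessel functions [12].
\begin{itemize}
\item The function $f$ is odd, $f'(0)=1$, and $|f'|,|f''|\le1$. Also $f''<0$ on $[1,3]$.
\item It increases on $[0,m]$, where $m=1.841\ldots$, to its absolute maximum $G_*=1.1637\ldots$. It decreases on $[m,5]$ and vanishes at $j_1=3.83\ldots$.
\item $f(1)>0.88$, $f(5)<-0.65$, and $f<0.55$ on $[5,\infty)$.
\item $V<-1.53$ on $[-1,1]$ and $V>-0.64$ on $[m,5]$. The absolute maximum of $V$ is attained at $\pm j_1$.
\end{itemize}

\section{Hamiltonian Dynamics}

Let $\xi(t)$ be the periodic solution of $\ddot\xi=GF$ with zero mean, and let $a=\max|\xi|$. In the oscillating frame of Kramers and Henneberger [13], $y=\vartheta-\xi$ and $P=p-\dot\xi$, equation (2) has the Hamiltonian
\begin{equation}
H=P^2/2+W(y,t),\qquad W=V(y+\xi(t)). \tag{5}
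\end{equation}
If $P$ has a limit $P_\infty$, the cavity field approaches the periodic function $P_\infty+\dot\xi(t)$. We call $P_\infty$ the final field.

A periodically driven system with a decaying potential can have several kinds of unbounded motion. In the Sitnikov problem, for example, some orbits escape with zero final velocity and others make ever longer chaotic excursions [14]. Our first result excludes both kinds.

\begin{theorem}
Fix any $G$, any modulation $F$ as above, and an admissible atomic state. There are $R>0$ and $P_{\min}>0$, independent of $p(0)$, such that every solution is of one of two types.

\emph{Trapped:} $|\vartheta(t)|<R$ for all $t\ge0$.

\emph{Escaping:} $P(t)$ has a finite limit with $|P_\infty|\ge P_{\min}$. Its sign is the sign of $\vartheta$ when $|\vartheta|$ first reaches $R$. Solutions of the linearized equation grow at most as $\exp(Ct^{3/4})$, so the Lyapunov exponent is zero.
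\end{theorem}

\begin{theorem}
Consider the ground-state problem.

(i) For every $\varepsilon>0$ there is $b_0$ such that, whenever $G\ge G_*+\varepsilon$ and $G\ge b_0\Omega$, the solution escapes with $P_\infty>0$ and
\begin{equation}
\Big|\,\Omega P_\infty-\sqrt{G^2-G_*^2}\,\Big|\le\varepsilon G. \tag{6}
\end{equation}

(ii) For fixed $G<G_*$ and all sufficiently small $\Omega$, the solution is trapped.
\end{theorem}

\begin{theorem}
There are $c_0,\Omega_0>0$ such that the following holds in the ground-state problem for every $\Omega<\Omega_0$. Put $N=\lfloor c_0/\Omega\rfloor$. Let $\mathcal G_\pm$ be the interior of the set of amplitudes for which the solution escapes with $\pm P_\infty\ge c_0/\Omega$. For every sequence $n_2,n_3,\ldots$ of odd positive integers less than $2N$, there is $G\in[1,G_*+\Omega^{4/3}/4]$ such that:

(i) $|\vartheta|<5$ for all $t\ge0$, and for each $k\ge2$ the angle $\vartheta$ has exactly $n_k$ zeros in $|\Omega t-k\pi|<\pi/2$;

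(ii) $G$ is a limit point of both $\mathcal G_+$ and $\mathcal G_-$.

The set of all such $G$ has Hausdorff dimension at least $(\Omega/\pi)\ln N$.
\end{theorem}

The proofs occupy parts (a)--(c) below. The letters $c$ and $C$ denote positive constants that may change from line to line, and $\langle\cdot\rangle$ is the average over a period.

\subsection*{(a) The point of no return}

We first show that far from the origin most values of $P$ cannot be crossed. The tool is averaging, which has been applied to oscillators with perturbations decaying in time in [15]. Here the decay is in the coordinate, and part (b) will need the dependence on all parameters.

\begin{lemma}
Let $P_0>0$, and let $J=[P_0-\kappa,P_0+\kappa]$ lie at distance at least $\kappa$ from all integer multiples of $\Omega/2$. Put
\[
\gamma=\sup_{t,\;P\in J}\Big|\frac1T\int_t^{t+T}e^{i(Ps+\xi(s))}ds\Big|\le1,
\]
\begin{equation}
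y_0=C\Big[1+a+\kappa^{-4}+\Big(\frac{1+a+\gamma^2\kappa^{-4}}{\kappa P_0}\Big)^2\Big], \tag{7}
\end{equation}
where $C$ is large and depends only on $V$. If $P=P_0$ and $y\ge y_0$ at some time $t_0$, then $P\in J$ for all $t\ge t_0$.
\end{lemma}

We call such a value $P_0$ a \emph{barrier}.

\begin{proof}
For $y\ge2a+2$, formula (3) gives $|\dot P|\le Cy^{-1/2}$ and
\[
\dot P=y^{-1/2}\re(Be^{iy})+O\big((1+a)y^{-3/2}\big),
\]
where $B(t)$ is a nonzero constant times $e^{i\xi(t)}$. The periodic solution of $(\partial_t+i\nu)S=\phi$ is
\begin{equation}
\mathcal R_\nu\phi(t)=\frac{1}{1-e^{-i\nu T}}\int_0^Te^{-i\nu s}\phi(t-s)\,ds. \tag{8}
\end{equation}
For $P\in J$, the operators $\mathcal R_P$ and $\mathcal R_{2P}$ have norm at most $2/\kappa$ on bounded functions. Also $\partial_\nu\mathcal R_\nu=-i\mathcal R_\nu^2$. Define
\[
S=\mathcal R_PB,\qquad Z=SS_P+i\mathcal R_{2P}(S^2).
\]
Then $|\partial_P^rS|\le C\gamma\kappa^{-1-r}$ and $|\partial_P^rZ|\le C\gamma^2\kappa^{-3-r}$ for $r\le2$. From $(\partial_t+iP)S_P=-iS$ we obtain
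\[
(\partial_t+2iP)Z=BS_P,\qquad \partial_t\re(\bar SS_P)=\re(\bar BS_P).
\]
Now consider
\[
I=P-y^{-1/2}\re(Se^{iy})+\frac1{2y}\re\big(Ze^{2iy}+\bar SS_P\big).
\]
In $\dot I$ the terms of order $y^{-1/2}$ cancel by the definition of $S$. Those of order $y^{-1}$ cancel because
\[
2\re(S_Pe^{iy})\re(Be^{iy})=\re\big(BS_Pe^{2iy}+\bar BS_P\big).
\]
For $y\ge\kappa^{-4}$ the remaining terms give
\[
|\dot I|\le Cy^{-3/2}\big(1+a+\gamma^2\kappa^{-4}+P/\kappa\big),\qquad |I-P|\le C\kappa^{-1}y^{-1/2}.
\]
While $P\in J$ we have $\dot y=P\ge P_0/2$. Integration in $y$ yields
\[
|P-P_0|\le Cy(t_0)^{-1/2}\big[\kappa^{-1}+(1+a+\gamma^2\kappa^{-4})/P_0\big].
\]
By (7) the right side is less than $\kappa$, so $P$ never reaches an end of $J$.
\end{proof}

Slow trajectories need higher-order averaging. In the rest of part (a), constants may depend on the drive, and $\delta=\Omega/60$.

\begin{lemma}
For large $y$ and $|P|\le\delta/2$ there is a $T$-periodic canonical change of variables $(y,P)\to(Y,\Pi)$, within $O(y^{-1/2})$ of the identity, which transforms $H$ into
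\[
K(Y,\Pi)+O(Y^{-14}),\qquad K=\Pi^2/2+O(Y^{-1/2}).
\]
Both estimates also hold for derivatives in $Y,\Pi$. The effective potential $U(Y)=\min_\Pi K$ satisfies $\limsup_{Y\to\infty}YU(Y)>0$.
\end{lemma}

\begin{proof}
Let $\mathcal B_k$ consist of the $T$-periodic functions $\phi(y,P,t)$, $|P|\le\delta$, with two properties. They are $O((1+|y|)^{-k/2})$ together with all derivatives in $y,P$, and their Fourier transform in $y$ is supported in $[-k,k]$. By (2) and (3), $W\in\mathcal B_1$. The Poisson bracket maps $\mathcal B_k\times\mathcal B_l$ into $\mathcal B_{k+l}$.

For $k\le27$ and $\phi\in\mathcal B_k$, the equation
\begin{equation}
(\partial_t+P\partial_y)\Sigma=\phi-\langle\phi\rangle \tag{9}
\end{equation}
has a solution $\Sigma\in\mathcal B_k$ with $\langle\Sigma\rangle=0$. To see this, apply (8) with $\nu=qP$ at each wave number $q$. The right side has zero mean, so we may subtract $1/(i\nu T)$ from the kernel, which makes it smooth for $|\nu|<\Omega$. Multiply the kernel by a smooth cutoff equal to 1 for $|q|\le27$ and to 0 for $|q|\ge28$. It then acts in $y$ by convolution with a Schwartz function, and so preserves $\mathcal B_k$.

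For $k=1,\ldots,27$ in turn, let $\phi$ be the term of order $k$ in the Hamiltonian and apply the time-one flow of $\Sigma$. This replaces $\phi$ by $\langle\phi\rangle$. The other new terms of the Lie series belong to higher classes, and Taylor's formula bounds everything beyond order 27 by $O(Y^{-14})$. This proves the first assertion.

The first-order term is $\langle W\rangle$, which does not depend on $\Pi$. Hence the minimum of $K$ lies at $\Pi=O(1/Y)$. The second-order term is $\frac12\langle(W-\langle W\rangle)_y\Sigma_P\rangle$, with $\Sigma$ taken from the first step. At $P=0$, equation (9) gives $\partial_t\Sigma_y=(W-\langle W\rangle)_y$ and $\partial_t\Sigma_P=-\Sigma_y$. Integrating by parts in $t$, we get
\[
U=\langle W\rangle+\tfrac12\langle\Sigma_y^2\rangle\big|_{P=0}+O(Y^{-3/2}).
\]
The second term is Kapitza's effective potential [16].

If $\langle B\rangle\ne0$, then $\langle W\rangle$ oscillates with amplitude of order $Y^{-1/2}$, and the claim follows. If $\langle B\rangle=0$, let $\beta\not\equiv0$ be the zero-mean antiderivative of $B$. Then
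\[
U=(2Y)^{-1}\big\langle[\re(\beta e^{iY})]^2\big\rangle+O(Y^{-3/2}).
\]
The values of this average at $Y$ and $Y+\pi/2$ add up to $\langle|\beta|^2\rangle>0$, so the claim follows again.
\end{proof}

\begin{lemma}
There are arbitrarily large $\Lambda$ such that every trajectory reaching $Y=\Lambda$ with $\dot Y\ge0$ and $|P|\le\delta/4$ satisfies $\liminf_{t\to\infty}P\ge\Lambda^{-4}/3$.
\end{lemma}

\begin{proof}
The function $U-Y^{-2}$ tends to zero and is positive at arbitrarily distant points. It therefore attains a maximum on every distant half-line. This gives arbitrarily large $\Lambda$ with
\[
U(\Lambda)-U(Y)\ge\Lambda^{-2}-Y^{-2}\qquad(Y\ge\Lambda).
\]
In particular $U'(\Lambda)\le-2\Lambda^{-3}$. Since $U''$ is bounded,
\begin{equation}
U'\le-\tfrac32\Lambda^{-3}\ \text{ for }|Y-\Lambda|\le\Lambda^{-4},\qquad
U\le U(\Lambda)-\Lambda^{-7}\ \text{ for }Y\ge\Lambda+\Lambda^{-4}. \tag{10}
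\end{equation}
Put $\nu=K_\Pi$. As $K_{\Pi\Pi}$ is close to 1, we have $\nu^2/4\le K-U\le\nu^2$. The equations of motion give
\[
\dot Y=\nu+O(Y^{-14}),\quad \dot K=O(Y^{-14}),\quad
\dot\nu=-K_{\Pi\Pi}U'+O(|\nu|+Y^{-14}).
\]
Initially $\nu\ge-C\Lambda^{-14}$ and $K\ge U(\Lambda)$. While $|\nu|$ and $|Y-\Lambda|$ are at most $\Lambda^{-4}$, we have $\dot\nu\ge\Lambda^{-3}$. So $\nu\ge\Lambda^{-4}$ is attained within time $2/\Lambda$, during which $Y$ changes by $O(\Lambda^{-5})$. At that moment, (10) shows that
\[
K-U(Y')\ge\Lambda^{-8}/4\quad\text{for all }Y'\ge Y.
\]
As long as $K$ changes by less than $\Lambda^{-8}/8$ from this value, we have $\nu\ge\Lambda^{-4}/3$, $\dot Y\ge\Lambda^{-4}/4$ and $|\Pi|<\delta/3$. The total change of $K$ is then at most
\[
C\Lambda^4\int_{\Lambda-1}^\infty Y^{-14}dY=O(\Lambda^{-9}).
\]
Hence these inequalities hold forever. Finally, $Y\to\infty$ implies $P-\nu\to0$.
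\end{proof}

\begin{proof}[Proof of Theorem 1]
Take the barrier $P_0=\delta/4$ with $\kappa=\delta/8$. Choose $\Lambda$ in Lemma 3 so that $\Lambda-1$ exceeds the quantity (7) with $\gamma=1$. A trajectory that reaches $\vartheta=\Lambda+1+a$ has crossed the zone $|y-\Lambda|\le1$ from left to right.

During this crossing $P>-\delta/4$. Otherwise Lemma 1, applied backward in time, would make $y$ larger at all earlier times, contrary to $y(0)\le a$. If $P\ge\delta/4$ at some moment of the crossing, Lemma 1 gives $P\ge\delta/8$ ever after. In the remaining case Lemma 3 applies. So $\liminf P\ge\Lambda^{-4}/3$ in all cases. The same argument on the negative side completes the choice of $R$ and $P_{\min}$.

Now let $y\to+\infty$. If $\liminf P<\limsup P$, choose an interval $J$ as in Lemma 1 strictly between these values. Its center is attained at arbitrarily large $y$, after which $P$ stays in $J$. This is a contradiction. The limit is finite because (7) is bounded for the barriers $P_0=\Omega/4+n\Omega/2$, $n\ge0$, with $\kappa=\Omega/8$.

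On an escaping trajectory $|V''(\vartheta(t))|\le Ct^{-1/2}$. If $\ddot\zeta=-V''\zeta$, the logarithmic derivative of $\dot\zeta^2+t^{-1/2}\zeta^2$ is therefore $O(t^{-1/4})$. This proves the last assertion.
\end{proof}

\subsection*{(b) The threshold law}

From here on we consider (4). Then $\xi=-a\sin\psi$ with $a=G/\Omega^2$. Put $b=G/\Omega$, $X=\vartheta/a$ and $\rho=P/b$. The equations become
\begin{equation}
dX/d\psi=\rho-\cos\psi,\qquad d\rho/d\psi=-f(\vartheta)/G. \tag{11}
\end{equation}
The ground-state solution starts at $X=0$, $\rho=1$.

Formula (6) says that the motion is nearly free once the drive exceeds $G_*$, as in the familiar picture of strong-field ionization [17]. The main task is to show that the infinitely many later encounters with the potential do not spoil this.

\begin{lemma}
If $|\ddot\vartheta|\ge\lambda$ and $|V(\vartheta)|,|f(\vartheta)|\le\mu$ on a time interval, then $P$ changes there by at most $8\mu\lambda^{-1/2}$.
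\end{lemma}

\begin{proof}
This is van der Corput's argument [18]. The velocity is monotone, so $|\dot\vartheta|\le\lambda^{1/2}$ for a time at most $2\lambda^{-1/2}$. On each of the at most two remaining intervals, integration by parts bounds $\int f\,dt=\int dV/\dot\vartheta$ by $3\mu\lambda^{-1/2}$.
\end{proof}

\begin{lemma}
For every $\varepsilon>0$ there is $a_0$ such that the following holds for $G\ge1$ and $a\ge a_0$. If a solution of (11) has $X\ge2\varepsilon$ and $\rho=\rho_0\ge2\varepsilon$ at $\psi=\pi/2$, then $|\rho-\rho_0|\le\varepsilon$ at all later times.
\end{lemma}

\begin{proof}
Constants here depend only on $\varepsilon$. While $|\rho-\rho_0|\le\varepsilon$, equation (11) gives $X\ge2\varepsilon+\varepsilon(\psi-\pi/2)$. Thus $|V|,|f|\le C(an)^{-1/2}$ during the $n$th subsequent period.

The parts of this period with $|\sin\psi|\le a^{-1/3}$ change $\rho$ by at most $Ca^{-1/3}(an)^{-1/2}$. Elsewhere $|\ddot\vartheta|\ge Ga^{-1/3}/2$, and Lemma 4 gives the same bound because $b=\sqrt{Ga}$. So for any fixed $C_1$, the change of $\rho$ during the first $C_1a$ periods is $O(a^{-1/3})$. At the end of them $y\ge\varepsilon C_1a^2-a$.

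Take $\kappa=\Omega/8$ and barriers of the form $\Omega/4+n\Omega/2$. Their spacing in $\rho$ is $1/(2a)$. For large $a$ we can therefore choose two of them, $b\rho_\pm$, with
\[
\varepsilon/8\le\pm(\rho_\pm-\rho_0)\le7\varepsilon/8,\qquad|\rho_\pm-1|\ge\varepsilon/4 .
\]
The phase in the definition of $\gamma$ is $a\varphi$, where $\varphi=\rho\psi-\sin\psi$. On the two intervals $J$ we have $|\varphi'|+|\varphi''|\ge|\rho-1|\ge\varepsilon/8$. Van der Corput's lemma [18] states that $\int e^{ia\varphi}d\psi=O(a^{-1/2})$ on any interval where $|\varphi''|\ge c$, or where $\varphi'$ is monotone and $|\varphi'|\ge c$. A period splits into a bounded number of such intervals, so $\gamma^2\le C/a$.

Also $\kappa^{-4}\le Ca^2$ and $\kappa P_0\ge\varepsilon G/8$. Hence (7) gives $y_0\le Ca^2$. Choose $C_1$ so that $y\ge y_0$ after $C_1a$ periods. For large $a$, the value of $\rho$ then lies between $\rho_-$ and $\rho_+$. By Lemma 1 it can never pass either of them by more than $1/(8a)$.
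\end{proof}

Before its release, the trajectory follows the bottom of the central well.

\begin{lemma}
Let $1\le G\le C$, and let $h\le G_*-c$ for $0\le\psi\le\psi_1\le\pi$. Define $\vartheta_c(t)\in[0,m)$ by $f(\vartheta_c)=h$, and put $\omega^2=f'(\vartheta_c)$ and $r=\vartheta-\vartheta_c$. On this interval the ground-state solution satisfies, as $\Omega\to0$,
\[
\dot r^2+\omega^2r^2=G^2\Omega^2\omega+O(\Omega^3).
\]
\end{lemma}

\begin{proof}
Initially $r=0$, $\dot r=-G\Omega$ and $\omega=1$. Put
\[
e=\dot r^2/2+V(\vartheta_c+r)-V(\vartheta_c)-f(\vartheta_c)r.
\]
While $\dot r^2+\omega^2r^2\le2G^2\Omega^2$, we have $\dot e=\omega\dot\omega r^2-\ddot\vartheta_c\dot r+O(\Omega^4)$ and $r\ddot r=-\omega^2r^2+O(\Omega^3)$. Consequently
\[
\frac d{dt}\Big(\frac e\omega+\frac{\dot\omega}{2\omega^2}r\dot r+\frac{\ddot\vartheta_c}{\omega}r\Big)=O(\Omega^4).
\]
Integration over a time $O(1/\Omega)$ gives the formula. Since $\omega\le1$, the assumed bound is never reached.
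\end{proof}

\begin{proof}[Proof of Theorem 2]
(i) Take any sequence of parameters with $G\ge G_*+\varepsilon$ and $b\to\infty$. It suffices to find a subsequence along which the solution escapes and $P_\infty/b-(1-G_*^2/G^2)^{1/2}\to0$.

Suppose first that $a$ stays bounded. Then $\Omega\to\infty$ and $G\to\infty$. With $\kappa=1/8$ there are barriers in $[b-3,b-2]$ and in $[b+2,b+3]$, and their $y_0$ is bounded. At $t=1$ we have $|P-b|<2$ and $y\ge b-1$. Lemma 1 and Theorem 1 give $|P_\infty-b|\le4$, as required.

Otherwise we may assume $a\to\infty$ and $G_*/G\to\sin\psi_0$, with $0\le\psi_0<\pi/2$. We claim that
\[
\rho\to\cos\min(\psi,\psi_0)\quad\text{uniformly on }[0,\pi/2].
\]
If $\psi_0=0$, this follows at once from (11). If $\psi_0>0$, then $\Omega\to0$. Fix a small $\delta>0$. For $\psi\le\psi_0-\delta$, Lemma 6 gives $\dot\vartheta=O(\Omega)$, so $\rho-\cos\psi\to0$. For $|\psi-\psi_0|\le\delta$, the change of $\rho$ is at most $2\delta$. For $\psi_0+\delta\le\psi\le\pi/2$ we have $\ddot\vartheta\ge c$, and Lemma 4 bounds the change of $\rho$ by $C/b$. This proves the claim.

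At $\psi=\pi/2$, therefore, $\rho\to\cos\psi_0$, and $X$ has a positive limit by (11). Lemma 5, applied with arbitrarily small tolerance, gives escape with $P_\infty/b\to\cos\psi_0$.

(ii) We use Arnold's theorem on perpetual adiabatic invariance [19]. Let an analytic Hamiltonian with one degree of freedom depend periodically on $\psi=\Omega t$. Let $E(I,\psi)$ be the energy of its closed orbits at frozen $\psi$, as a function of the action $I$. Suppose that $E_I\ne0$ and $\langle E_{II}\rangle\ne0$ on an interval of actions. Then, for trajectories starting in a compact part of that interval, the variation of $I$ over all time tends to zero with $\Omega$.

For $G<G_*$ the central well exists at every $\psi$. The formula for the frequency of an anharmonic oscillator [16] gives, at its bottom,
\[
E_{II}=\frac{3f'f'''-5f''^2}{24f'^2}.
\]
The product representation of $J_1'$ over its real zeros [12] gives $(\ln f')''<0$, that is, $f'f'''<f''^2$. So $E_{II}<0$ for all small actions. The ground-state solution starts at $I=0$ and, by Arnold's theorem, cannot cross a fixed ring of small actions.
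\end{proof}

\subsection*{(c) The sign of the final field near the threshold}

Throughout this part $\Omega$ is small, $\eta=\Omega^{4/3}/4$, and $1\le G\le G_*+\eta$. If $\vartheta$ solves (4), then so do
\[
x_k(t)=(-1)^k\vartheta(t+k\pi/\Omega)\qquad\text{and}\qquad-\vartheta(T-t).
\]
We shall tune $G$ so that the trajectory balances near the right rim of the central well, crosses the well a prescribed number of times as $h$ changes sign, balances near the left rim, and so on. This is shooting in the spirit of [8, 9, 11], with the amplitude as the parameter. We must show that the ground-state solution can reach the rim at amplitudes for which balancing is still possible.

\begin{lemma}
For $G=G_*+\eta$, the ground-state solution reaches $\vartheta=5$ before $\psi=3\pi/4$.
\end{lemma}

\begin{proof}
The maximum of $f$ is nondegenerate. Hence near $\psi=\pi/2$ the equation $f(\chi)=G_*\sin\psi$ has a smooth solution with $\chi(\pi/2)=m$ and $d\chi/d\psi>0$. For $\zeta=\vartheta-\chi$ we have
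\begin{equation}
\ddot\zeta+f(\chi+\zeta)-f(\chi)=\sigma,\qquad\sigma=\eta\sin\psi-\ddot\chi. \tag{12}
\end{equation}
We work on $|\psi-\pi/2|\le\delta$, with $\delta$ small and fixed before $\Omega$. There $\sigma\ge\eta/2$ and $\dot\sigma=O(\eta\Omega)$. Put
\[
Q=\dot\zeta^2/2+V(\chi+\zeta)-V(\chi)-f(\chi)\zeta-\sigma\zeta .
\]
At $\psi=\pi/2-\delta$ we have $\omega^2\le C\delta$, and $\vartheta_c-\chi$ and its time derivative are $O(\eta)$. Lemma 6 then gives $\zeta=O(\Omega)$ and $Q\le C\delta^{1/2}\Omega^2$. While $|\zeta|\le1/2$, strict concavity of $f$ gives
\begin{equation}
\dot Q=\dot\chi\,[f(\chi+\zeta)-f(\chi)-f'(\chi)\zeta]-\dot\sigma\zeta\le-c\Omega\zeta^2+C\Omega\eta^2. \tag{13}
\end{equation}
The constants in these two bounds on $Q$ do not depend on $\delta$.

The value $\zeta=-1/2$ cannot be reached first, since $Q\ge c$ there. If $\zeta=1/2$ is reached, then $\dot\vartheta>0$ and $\vartheta\ge m+0.4$. On $[m+0.4,5]$ the force $h-f$ is at least $c$ for $|\psi-\pi/2|\le2\delta$, so $\vartheta$ reaches 5 in bounded time. It remains to exclude the case $|\zeta|<1/2$ throughout.

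Let $\|\zeta\|$ be the root mean square of $\zeta$ on the time interval of length $\Omega^{-1/3}$ ending at $\psi=\pi/2$. On this interval $|f'(\chi)|\le C\Omega^{2/3}$. Multiply (12) by a fixed nonnegative bump function scaled to the interval, and integrate $\ddot\zeta$ by parts twice. The result is
\[
\eta\le C\big(\Omega^{2/3}\|\zeta\|+\|\zeta\|^2\big),
\]
so $\|\zeta\|\ge c\Omega^{2/3}$. By (13), for $\pi/2\le\psi\le\pi/2+\delta$,
\[
Q\le(C\delta^{1/2}-c)\Omega^2+C\eta^2<0.
\]
At $\psi=\pi/2$, any $\zeta\le0$ would give $Q\ge0$, because $f\le f(m)$. Later, $\zeta=0$ would also give $Q\ge0$. Thus $\zeta>0$, and (12) yields $\ddot\zeta\ge\eta/2$ for a time $\delta/\Omega$. Since $\eta/\Omega^2\to\infty$, this contradicts $|\zeta|<1/2$.
\end{proof}

Call a boundary curve of a region in the $(t,\vartheta)$ plane a \emph{wall} if every solution under consideration that reaches it from inside crosses it at once. The next lemma is a form of Wa\.zewski's principle.

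\begin{lemma}
Let solutions depend continuously on $G$ in an interval and start strictly between two walls, at a time continuous in $G$. Suppose that by time $t_1$ one of them has made its first contact on the upper wall and another on the lower wall. Then there is a closed subinterval whose solutions stay strictly between the walls for $t<t_1$, and whose ends lie on opposite walls at $t_1$.
\end{lemma}

\begin{proof}
A first contact before $t_1$ is a crossing, so it persists under small changes of $G$. It follows that the two sets of amplitudes with first contact by time $t_1$ on a given wall are closed. They are disjoint and nonempty. Choose one point from each with no point of either set in between. At these two points the contact cannot precede $t_1$.
\end{proof}

\emph{The channel.} For $0\le\psi\le\pi$ put $s=t-T/4$ and $u=\eta s^2-\Omega^2s^4/36$. The channel is the region
\[
m+\max(0,u)<\vartheta<5.
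\]
Its upper boundary is a wall, since $h-f(5)>0$. For the lower boundary we use
\[
h\le G_*+\eta-\Omega^2s^2/3,\qquad f(m+u)\ge G_*-u^2/2.
\]
Where $u\ge0$, we have $u\le9\eta^2/\Omega^2$ and hence $u^2/2\le81\eta/128$. So at $\vartheta=m+u$,
\[
\ddot\vartheta<2\eta-\Omega^2s^2/3=\ddot u.
\]
Where $\Omega^2s^2\ge36\eta$, we have $\ddot\vartheta\le-11\eta$ at $\vartheta=m$. The lower boundary is the maximum of the two curves $m$ and $m+u$, so it is a wall, including at its corners.

\emph{The window.} Let $\alpha=10^{-3}$. The window is the interval $|\psi-\pi|\le4\alpha$. There $|h|<0.005$ and $\dot h\le-\Omega/2$, and $\vartheta=\pm5$ are walls of the strip $|\vartheta|<5$.

In the window we consider only stretches of solutions with $|\vartheta|\le5$ that have $|\vartheta|\ge m$ at some moment. Let $E=\dot\vartheta^2/2+V$. Since $d(E-h\vartheta)/dt=-\dot h\vartheta$, the energy $E$ varies by less than $0.1$, so $E>-0.74$. This has two consequences.
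\begin{itemize}
\item[(W1)] $|\dot\vartheta|>1$ whenever $|\vartheta|\le1$. In particular, all zeros are simple.
\item[(W2)] From $0<|\vartheta|\le m$ the solution goes monotonically to zero within time 3. It does so forward in time if $\vartheta\dot\vartheta\le0$, and backward otherwise.
\end{itemize}
For (W2) we also used that the inward force exceeds $0.87$ when $1\le|\vartheta|\le m$.

\begin{lemma}
Let such a solution cross zero downward at a phase in $[\pi-3\alpha,\pi-\alpha]$. If $c_0$ is small enough, one of the following holds. Either the solution has descended monotonically from $\vartheta=5$ within the window, or it stays in $(-5,5)$ from this zero until $\psi=\pi$ and has more than $2N$ zeros in $\pi-\alpha\le\psi<\pi$.
\end{lemma}

\begin{proof}
Suppose the first alternative fails, and follow the descent backward. It cannot extend to the beginning of the window. If it did, it would spend a time at least $\alpha/\Omega-3$ in $[m,5]$, where
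\[
\dddot\vartheta=\dot h-f'(\vartheta)\dot\vartheta\le-\Omega/2.
\]
A third finite difference of $\vartheta$ would then be at least $c\Omega^{-2}$ in modulus, which is impossible. So the descent began at a point with $1<\vartheta<5$, $\dot\vartheta=0$ and $\ddot\vartheta\le0$.

For $\psi\le\pi$ let $\vartheta_s(t)\in(m,j_1]$ be the root of $f=h$. It increases with time. Put $\Phi(\vartheta)=V(\vartheta)-h\vartheta$ and
\[
D=\dot\vartheta^2/2+\Phi(\vartheta)-\Phi(\vartheta_s),\qquad\text{so that}\qquad\dot D=\dot h\,(\vartheta_s-\vartheta).
\]
At the start of the descent $\vartheta\le\vartheta_s$ and $D\le0$. Moreover $\Phi(-j_1)\ge\Phi(\vartheta_s)$. Hence from then until $\psi=\pi$, the quantity $D$ is negative and decreasing, and $-j_1<\vartheta<\vartheta_s$.

Each zero is preceded by a passage over unit length inside $[-1,1]$ at bounded speed. After the $i$th zero we therefore have $D\le-d$ with $d=ci\Omega$. Since $|\Phi'|\le2$, the solution then stays at distance at least $d/2$ from $-j_1$ and from $\vartheta_s$. For $|\vartheta|\ge1$ the inward force is thus at least $cd$. Together with (W1), this shows that the next zero follows within time $C(i\Omega)^{-1/2}$, unless the phase $\pi$ comes first.

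Any $2N+2$ consecutive gaps therefore last at most $C(N/\Omega)^{1/2}$ in total. This is less than $\alpha/\Omega$ if $c_0$ is small.
\end{proof}

Put $\psi_b=\pi-2\alpha$. A closed interval of amplitudes is a \emph{$k$-interval} if its ground-state solutions have the following properties, with phases referring to $x_k$.
\begin{itemize}
\item[(I1)] At $\psi_b$ we have $m\le x_k\le5$, and $|\vartheta|<5$ at all earlier times.
\item[(I2)] At one end, the outer end, $x_k=5$ at $\psi_b$.
\item[(I3)] At the other end, the inner end, $x_k$ stays in $(-5,5)$ until $\psi=\pi$ and has more than $2N$ zeros in $\pi-\alpha\le\psi<\pi$.
\end{itemize}
Given (I1), property (I3) holds if $x_k=m$ and $\dot x_k\le0$ at $\psi_b$. This follows from (W2) and Lemma 9.

\begin{lemma}
A $0$-interval exists.
\end{lemma}

\begin{proof}
For $G=1$, Lemma 6 gives $\vartheta<m$ on $0\le\psi\le\pi$. By Lemma 7 there is a least $G''\in(1,G_*+\eta]$ for which $\vartheta$ reaches 5 by the phase $\psi_b$. It first does so exactly at $\psi_b$, because an earlier crossing would persist for smaller $G$. Let $G'$ be the largest amplitude below $G''$ with $\vartheta=m$ at $\psi_b$.

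For $0<\psi<\pi$, every leftward motion starts at rest with $E\le V(j_1)$ and loses energy, since $\dot E=h\dot\vartheta$. So $\vartheta>-j_1$, and $[G',G'']$ satisfies (I1) and (I2).

At $G'$, property (I3) holds if $\dot\vartheta\le0$ at $\psi_b$. If $\dot\vartheta>0$, then by (W2) an excursion into $(-j_1,0)$ ended at most 3 time units earlier. Within the window, $\ddot\vartheta\ge h\ge\alpha$ during this excursion, so its duration is bounded. Lemma 9, applied to the downward zero at which it began, gives (I3).
\end{proof}

\begin{lemma}
For every odd $n$ with $0<n<2N$, each $k$-interval contains a $(k+1)$-interval on which $x_k$ has exactly $n$ zeros in $|\psi-\pi|\le2\alpha$ and $x_{k+1}\ge m$ for $2\alpha\le\psi\le\psi_b$. Each $k$-interval also contains an open interval on which $(-1)^{k+1}P_\infty\ge c_0/\Omega$.
\end{lemma}

\begin{proof}
Let $\psi_n(G)$ be the phase of the $n$th zero of $x_k$ after $\psi_b$, provided this zero occurs in the window and before any contact with $\pm5$. Otherwise put $\psi_n=\pi+4\alpha$. Zeros are simple and $\pm5$ are walls, so $\psi_n$ is continuous. It is less than $\pi$ at the inner end $G_0$ and equals $\pi+4\alpha$ at the outer end. Let $G_1$ be the point nearest to $G_0$ with $\psi_n=\pi+\alpha$.

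For $G$ between $G_0$ and $G_1$, the solution enters the strip $-5<x_k<0$ at the phase $\psi_n\le\pi+\alpha$, because $n$ is odd. At $G_0$ it leaves through 0 before $\psi=\pi$. At $G_1$, apply Lemma 9 to $-x_k(T-t)$. The second alternative is excluded by $n<2N$. Hence $x_k$ descends monotonically to $-5$ within the window.

Lemma 8 now gives a subinterval whose solutions stay in this strip until $\pi+4\alpha$, with the two ends on opposite walls at that phase. By (W2), all of them lie in $(-5,-m)$ at the phase $\pi+2\alpha$. Thus $x_{k+1}$ is strictly inside the channel at the phase $2\alpha$. Again by (W2), the two ends first meet opposite walls of the channel, no later than the phase $4\alpha$.

Apply Lemma 8 to the channel, with final phase $\psi_b$. One end of the resulting interval arrives at 5, and the other arrives at $m$ from above. This is the required $(k+1)$-interval.

Next apply Lemma 8 to the channel with final phase 1 instead. Near the end that arrives at 5, there is an open interval of amplitudes for which $x_{k+1}$ crosses 5 at a phase in $(\pi/4,\pi/3)$. From then until $\psi=\pi/2$,
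\[
\ddot x_{k+1}\ge\sin(\pi/4)-0.55>0.15 .
\]
So at $\psi=\pi/2$ the variables $X$ and $\rho$ of $x_{k+1}$ exceed a positive absolute constant. Lemma 5 completes the proof, after decreasing $c_0$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Put $n_1=1$. Lemmas 10 and 11 give nested $k$-intervals $I_0\supset I_1\supset\cdots$, where $I_k$ is chosen with $n=n_k$. Their intersection is a point or a closed interval, and all its amplitudes satisfy (i).

Since $N\ge2$, each $I_k$ contains another $(k+1)$-interval, disjoint from $I_{k+1}$. By Lemma 11, applied twice, that interval meets both $\mathcal G_+$ and $\mathcal G_-$. Infinitely many of these intervals lie on the same side of $\bigcap I_k$, and they converge to its endpoint on that side. This endpoint satisfies (ii).

It remains to estimate the dimension. Since $|f'|\le1$, Gronwall's inequality gives, for two amplitudes,
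\[
|\Delta\vartheta|+|\Delta\dot\vartheta|\le|\Delta G|\,e^t .
\]
Suppose two of the amplitudes just constructed have different $n_k$. Then the left side reaches $1/2$ somewhere in $|\psi-k\pi|\le\pi/2$. Otherwise, by (W1), every convex combination of the two solutions would have only simple zeros there and none at the ends, and the two counts would agree. Hence
\[
|\Delta G|\ge\tfrac12e^{-(k+1)\pi/\Omega}.
\]
Define the distance between two sequences as $e^{-k\pi/\Omega}$, where $k$ is the first place at which they differ. The space of sequences of $N$ symbols then has Hausdorff dimension $(\Omega/\pi)\ln N$. We have shown that it is a Lipschitz image of the constructed set of amplitudes. Lipschitz maps do not increase Hausdorff dimension, so the bound follows.
\end{proof}

\section{Discussion}

The two cavity geometries differ in their unbounded motions. In a ring cavity the potential is periodic, and the Bloch angle can rotate chaotically without end [7, 8]. In a standing wave, Theorem 1 confines any permanent chaos to $|\vartheta|<R$. Once the angle leaves this range, the sign of the final field is fixed and its magnitude is at least $P_{\min}$. The final field therefore cannot change sign by passing continuously through zero as $p(0)$ varies.

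Theorem 2 gives a precise meaning to the observation of [4] that regular final motion prevails. With an absolute constant $b_0$, it sets in throughout the region $G\ge\max(1.17,\,b_0\Omega)$. For slow modulation the threshold is $G_*=2\max J_1$. In the dimensional units of [4], the mean final Rabi frequency above this threshold is approximately $\Omega^{-1}(G^2-G_*^2\omega_c^4)^{1/2}$. The proof shows that this value is reached within the first quarter of a modulation period, so observing it does not require coherence over many periods.

Long transients occur near the threshold. Every neighborhood of an amplitude from Theorem 3 contains intervals with final fields of both signs, of size at least $c_0/\Omega$, and with arbitrarily long delays before escape. Sensitivity of the kind seen in [4] at a fixed step in $G$ thus persists on all scales. At the limiting amplitudes, the numbers of complete returns to the ground state in successive half-periods form an arbitrary sequence of $N$ symbols.

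Several problems remain. We have not evaluated $R$, $P_{\min}$, $b_0$ or $\Omega_0$. In particular, Theorem 3 is not claimed at the value $\Omega=0.4$ used in [4]. We do not know whether trapped chaotic motion occurs for a set of amplitudes of positive measure. Finally, detuning, relaxation and quantization of the field each destroy the reduction (2) and call for other methods.

\begin{thebibliography}{99}
\bibitem{1} M. Tavis and F. W. Cummings, Phys. Rev. {\bf 170}, 379 (1968).
\bibitem{2} P. I. Belobrov, G. M. Zaslavskii and G. Kh. Tartakovskii, Sov. Phys. JETP {\bf 44}, 945 (1976).
\bibitem{3} K. N. Alekseev and G. P. Berman, Sov. Phys. JETP {\bf 65}, 1115 (1987); {\bf 67}, 1762 (1988).
\bibitem{4} K. N. Alekseev and G. P. Berman, \emph{Transient Hamiltonian chaos in the cavity electrodynamics}, arXiv:chao-dyn/9807033; see also JETP {\bf 78}, 296 (1994).
\bibitem{5} S. V. Prants and V. Yu. Argonov, \emph{Atomic fractals in cavity QED}, arXiv:physics/0206005.
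\bibitem{6} A. I. Komech and E. A. Kopylova, \emph{On single-frequency asymptotics for the Maxwell--Bloch equations: pure states}, arXiv:2603.17888.
\bibitem{7} M. J. Capi\'nski, S. Llavayol and A. Passeggi, \emph{Rotational chaos in the driven pendulum}, arXiv:2611.29608.
\bibitem{8} S. P. Hastings and J. B. McLeod, Amer. Math. Monthly {\bf 100}, 563 (1993).
\bibitem{9} S. Ai and S. P. Hastings, \emph{A shooting approach to layers and chaos for a forced Duffing equation}, arXiv:math/0105043.
\bibitem{10} T. Gedeon, H. Kokubu, K. Mischaikow and H. Oka, J. Dynam. Differential Equations {\bf 14}, 63 (2002).
\bibitem{11} D. Papini and F. Zanolin, Adv. Nonlinear Stud. {\bf 4}, 71 (2004).
\bibitem{12} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (Dover, 1972), Ch. 9.
\bibitem{13} W. C. Henneberger, Phys. Rev. Lett. {\bf 21}, 838 (1968).
\bibitem{14} J. Moser, \emph{Stable and Random Motions in Dynamical Systems} (Princeton, 1973).
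\bibitem{15} O. A. Sultanov, \emph{Nonlinear resonance in oscillatory systems with decaying perturbations}, arXiv:2310.05770.
\bibitem{16} L. D. Landau and E. M. Lifshitz, \emph{Mechanics}, 3rd ed. (Pergamon, 1976), \S\S 28, 30.
\bibitem{17} P. B. Corkum, Phys. Rev. Lett. {\bf 71}, 1994 (1993).
\bibitem{18} E. M. Stein, \emph{Harmonic Analysis} (Princeton, 1993), Ch. VIII.
\bibitem{19} V. I. Arnold, Russ. Math. Surveys {\bf 18}(6), 85 (1963); V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, 2006), Sec. 6.4.
\end{thebibliography}
\end{document}
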